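\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Ett}{{\tt E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\ux}{\underline{x}}
\newcommand{\dvol}{d{\rm vol}}
\newcommand{\Oinf}{O(\lambda^{-\infty})}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the Hadamard Property of Sorkin--Johnston States\\ in Curved Spacetime}
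\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Verch proved that the Sorkin--Johnston (S-J) state of an ultrastatic slab is Hadamard for at most a null set of slab heights. They considered it unlikely to be Hadamard on bounded regions with nontrivial causal complement. We prove that it \emph{is} Hadamard on every double cone that is not entered by a light ray through one of its tips, in any dimension and for any metric and mass. Conversely, these are the only connected, bounded, causally convex regions with a Hadamard S-J state, provided that the region has nontrivial causal complement or, in spacetime dimension at least three, that the Cauchy surface has noncompact universal cover. No regularity of the boundary is assumed. For slabs with an arbitrary time-dependent metric, the set of Hadamard heights is locally finite. For four-dimensional ultrastatic slabs we determine this set exactly: it is empty unless the spatial section is a spherical space form and the mass has its conformal value.
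\end{abstract}

\section{Introduction}

A quantum field on a curved spacetime comes with no preferred vacuum. There is, however, an accepted test of whether a proposed state is physical. It should satisfy the Hadamard condition, on which the renormalisation of the stress-energy tensor and of other Wick polynomials depends. One therefore wants to know, for any geometric rule that produces states, exactly where it passes this test.

The rule of Afshordi, Aslanbeigi and Sorkin~\cite{AAS}, which grew out of~\cite{Johnston,Sorkin}, treats the commutator function as an operator on the $L^2$ space of a bounded region and takes its positive part as the two-point function. Fewster and Verch~\cite{FV12} showed that this defines a pure quasifree state, the S-J state. Their main theorem says that on an ultrastatic slab $(-\tau,\tau)\times\Sigma$, with $\Sigma$ compact, the S-J state is Hadamard at most for $\tau$ in a set of measure zero; see also the review~\cite{Art}. Hadamard states can be recovered by softening the boundary, at the price of an arbitrary cutoff function~\cite{BF,Wingham}.

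Regions with nontrivial causal complement were left open in~\cite{FV12}, where the Hadamard property was judged unlikely. It was later proved that the S-J state of a Minkowski double cone has no Hadamard extension to a larger double cone~\cite{FV13}, but this says nothing about the state on the open region where it is defined. For the massless field on the flat two-dimensional diamond the modes are explicit~\cite{Diamond}, and the partly numerical study of Zhu and Yazdi~\cite{ZY} located non-Hadamard behaviour on the boundary only. The asymptotic spectrum of the commutator operator is studied in~\cite{JY}.

In this paper we settle the question for all regions with nontrivial causal complement, and for many others. Call a double cone $I^+(p)\cap I^-(q)$ \emph{regular} if no null geodesic through $p$ or $q$ meets it. Every Minkowski double cone is regular, and so is every sufficiently small double cone in a globally hyperbolic spacetime. We show that the S-J state of a regular double cone is Hadamard (Theorem~\ref{thm:cone}). We then prove the converse for regions with nontrivial causal complement and, in dimension at least three, for all regions of a spacetime whose Cauchy surface has noncompact universal cover (Theorem~\ref{thm:main}). In particular, \emph{the S-J state of a bounded, connected, causally convex open subset of Minkowski space is Hadamard if and only if the subset is a double cone}.

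The mechanism is reflection. Where a spacelike hypersurface touches the boundary, the sharp cutoff couples positive to negative frequencies. This can be cancelled only if the two light rays involved meet on the boundary a second time. A smooth null boundary causes no such coupling.

For slabs, we replace `measure zero' by `locally finite' and drop the assumption that the metric is ultrastatic (Theorem~\ref{thm:discrete}). In the four-dimensional ultrastatic case we list all Hadamard slabs (Theorem~\ref{thm:ultra}). The list is not empty, which corrects a statement about the round $3$-sphere in~\cite{FV12,Art} and shows that our topological hypothesis is optimal in four dimensions.

\section{The Scalar Field on Bounded Globally Hyperbolic Regions}

This section fixes notation and collects standard material. We use~\cite{BEE,ONeill} for causality theory and~\cite{DH,Zworski} for microlocal analysis.

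\subsection{Regions and their boundaries}

Let $(N,g)$ be a connected globally hyperbolic spacetime of dimension $n=1+d\ge 2$ and signature $(+,-,\ldots,-)$. A \emph{region} is a nonempty, open, connected, relatively compact and causally convex set $M\subset N$. Its causal complement is
\[
M^\perp=N\setminus\big(J^+(\Mbar)\cup J^-(\Mbar)\big).
\]
This is nonempty whenever $N$ has noncompact Cauchy surfaces. Null geodesics are taken to be inextendible, so they leave every compact set in both directions. A \emph{null segment} is a nondegenerate compact piece of one, which \emph{starts} at its past endpoint and \emph{ends} at its future endpoint. We write $\Nc^+$ for the set of nonzero future-directed null covectors. Three facts will be used repeatedly.

\begin{itemize}
\item[(G1)] We have $M=I^+(M)\cap I^-(M)$. The sets $\partial^\pm M=\partial M\cap I^\pm(M)=\partial I^\mp(M)\cap I^\pm(M)$ are disjoint achronal Lipschitz hypersurfaces. A null geodesic that meets $M$ does so in a bounded open interval. It meets $\partial M$ in the two adjoining compact intervals, possibly points, one in $\partial^-M$ and one in $\partial^+M$.
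\item[(G2)] A causal curve made of two null segments with a corner has chronologically related endpoints. So it cannot lie in an achronal set. Also, a null geodesic from $z$ enters $I^\pm(z)$ once it has met a second null geodesic from $z$.
\item[(G3)] Suppose that $y\in\partial I^\pm(z)\setminus\{z\}$ and that the null geodesic from $z$ to $y$ stays in $\partial I^\pm(z)$ beyond $y$. Then near $y$ the set $\partial I^\pm(z)$ is a smooth null hypersurface, the diffeomorphic image under $\exp_z$ of an open piece of the null cone.
\end{itemize}
In (G3), $y$ precedes the null cut point, so it is neither conjugate to $z$ nor reached by a second null geodesic from $z$; see~\cite[Ch.~9]{BEE}.

\subsection{S-J states}

Let $P=\Box+V$ with $V\in C^\infty(N,\RR)$, for example $V=m^2$. Let $\Ett^+$ and $\Ett^-$ be its retarded and advanced Green operators, and put $\Ett=\Ett^--\Ett^+$. For a region $M$, the $\Ett^\pm$ induce bounded operators on $L^2(M)$ by~\cite[Prop.~3.1 and App.~A]{FV12}; the energy estimate used there applies to any $V$. The operator $A=i\Ett$ on $L^2(M)$ is self-adjoint. Let $\Pi$ be its spectral projection for $[0,\infty)$, and write
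\[
A=A^+-A^-,\qquad A^+=\Pi A .
\]
Then $A^\pm\ge0$ have orthogonal ranges and are interchanged by complex conjugation. The S-J state $\omega_{SJ}$ is the quasifree state with two-point function
\[
W_{SJ}(f,h)=\langle \bar f,A^+h\rangle,\qquad f,h\in C_0^\infty(M).
\]
As in~\cite{FV12}, `Hadamard' always means Hadamard on the open set $M$. Reversing the time-orientation conjugates $W_{SJ}$ and preserves the Hadamard property. Hence each statement below about $\partial^+M$ has a counterpart for $\partial^-M$.

\subsection{Frequency sets and the Hadamard condition}

By a \emph{family} we mean smooth functions $u=(u_\lambda)_{\lambda\ge1}$ such that, for each cutoff $a$ supported in a chart, $\|au_\lambda\|_{L^2}$ is polynomially bounded in $\lambda$ and $\widehat{au_\lambda}(\zeta)=O(|\zeta|^{-\infty})$ uniformly for $|\zeta|\ge C_a\lambda$. The Fourier transform has kernel $e^{-i\zeta\cdot y}$. A point $(x,k)$ lies outside the \emph{frequency set} (semiclassical wave front set) $\FS(u)$ if, for some $a$ with $a(x)\neq0$, we have $\widehat{au_\lambda}(\lambda k')=\Oinf$ uniformly for $k'$ near $k$. The frequency set is empty exactly when all derivatives of $u$ are locally $\Oinf$. We then call $u$ \emph{negligible} and write $u\approx0$.

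\begin{itemize}
\item[(F1)] $\FS(uv)\subset\FS(u)+\FS(v)$, with the sum taken fibrewise. If $u$ has fixed compact support and $\FS(u)$ misses the zero section, then $\int u\,\dvol=\Oinf$.
\item[(F2)] If $Pu\approx0$ then, off the zero section, $\FS(u)$ is a union of null bicharacteristics. If $f$ has fixed compact support and $\FS(f)$ misses the zero section, then $\Ett f$ is a family, and $\FS(\Ett f)$ lies in the union of the null bicharacteristics that meet $\FS(f)$.
\end{itemize}

We use Radzikowski's form of the Hadamard condition~\cite{Rad}, as reformulated in~\cite{SVW}. Put $\Phi(f)=(A^+)^{1/2}f$. Then $\omega_{SJ}$ is Hadamard if and only if, for every $(x,k)\in\Nc^+$ with $x\in M$, one has $\|\Phi(ae^{i\lambda k'\cdot y})\|=\Oinf$, uniformly for $k'$ near $k$, for cutoffs $a$ supported near $x$. A \emph{test family} is a family supported in a fixed compact subset of $M$.

\begin{Lem}\label{lem:crit}
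The state $\omega_{SJ}$ is Hadamard if and only if each point of $\Nc^+$ over $M$ has a neighbourhood such that $\|A^+f\|=\Oinf$ for all test families $f$ with frequency set in that neighbourhood. In that case $\|A^+f\|=\Oinf$ for every test family with $\FS(f)\subset\Nc^+$.
\end{Lem}
{\em Proof.} Since $\|\Phi(f)\|^2\le\|f\|\,\|A^+f\|$ and $\|A^+f\|\le\|A\|^{1/2}\|\Phi(f)\|$, we may replace $A^+$ by $\Phi$. For sufficiency take $f_\lambda=ae^{i\lambda k_\lambda\cdot y}$ with arbitrary $k_\lambda$ near $k$. For necessity, and for the last assertion, use a partition of unity and Fourier inversion to write $f$, up to a negligible test family, as a superposition of functions $ae^{i\lambda k'\cdot y}$ localised near $\FS(f)$, with polynomially bounded coefficients. \eop

\section{S-J States on Double Cones}\label{sect:cone}

\begin{Thm}\label{thm:cone}
Let $M=I^+(p)\cap I^-(q)$ be nonempty, and suppose that no null geodesic through $p$ or $q$ meets $M$. Then the S-J state of $M$ is Hadamard.
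\end{Thm}

We show that $\lambda A$ acts on a Gaussian beam as a negative constant plus an operator that gains a factor $\lambda^{-1/2}$ each time it is applied.

\subsection{Gaussian beams}

Let $\gamma$ be a future-directed, affinely parametrised null geodesic with $\gamma^{-1}(M)=(0,L)$. The point $\gamma(L)$ lies in $I^+(p)\cap\partial I^-(q)$ and differs from $q$. The null geodesic from $q$ to $\gamma(L)$ misses $M$, so it stays on $\partial I^-(q)$ a little further. By (G3), $\partial M$ is a smooth null hypersurface near $\gamma(L)$. It is transversal to $\gamma$, because $\gamma$ does not pass through $q$. The same holds at $\gamma(0)$.

We can therefore choose coordinates $(s,y)$ on a thin tube around $\gamma([0,L])$ in which $\gamma(s)=(s,0)$, the region $M$ is $\{0<s<L\}$, and the hypersurfaces $s=0$ and $s=L$ are null. If $S$ is a given spacelike hypersurface crossing $\gamma$ in $M$, we arrange that it is also a level set of $s$.

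The Gaussian beam construction~\cite{Ralston} gives a smooth complex function $\varphi$ on the tube with
\[
\varphi|_\gamma=0,\qquad \nabla\varphi|_\gamma=\dot\gamma,\qquad {\rm Im}\,\varphi\ge c|y|^2,\qquad g(d\varphi,d\varphi)=O(|y|^\infty),
\]
where $c>0$. Its restriction to $S$ can be prescribed, subject to the first three conditions. For $r\ge0$ let $\Bc_r$ consist of the families $e^{i\lambda\varphi}a$, with $a$ supported in a slightly thinner tube, such that
\[
a\sim\sum_{j\ge0}\lambda^{-j}a_j\quad\text{in }C^\infty,\qquad a_j=O(|y|^{r-2j})\quad\text{for }2j<r .
\]
We extend them by zero to a neighbourhood of $\Mbar$. Elements of $\Bc_r$ are uniformly $O(\lambda^{-r/2})$, and their frequency sets lie on the lift of $\gamma$ to $\Nc^+$.

\begin{Lem}\label{lem:transport}
For $v\in\Bc_r$ and $s_*\in[0,L]$ there is $w\in\Bc_r$ that vanishes on $\{s=s_*\}$ and satisfies $Pw\approx i\lambda v$.
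\end{Lem}
{\em Proof.} Write $v=e^{i\lambda\varphi}b$ and $w=e^{i\lambda\varphi}a$. It suffices to solve
\[
(2\nabla\varphi\cdot\nabla+\Box\varphi)a_j=b_j+iPa_{j-1}+O(|y|^\infty),\qquad a_{-1}=0 .
\]
As $\nabla\varphi=\partial_s$ on $\gamma$, these are linear ordinary differential equations in $s$ for the Taylor coefficients of $a_j$ in $y$, triangular with respect to degree. Solve them with zero data at $s_*$. By induction the right-hand side, and hence $a_j$, is $O(|y|^{r-2j})$. Borel summation in $y$ and then in $\lambda^{-1}$ preserves vanishing at $s=s_*$. \eop

The same equations with $b=0$, and with data $a=1$ on $S$ near $\gamma$, give $u\in\Bc_0$ with $Pu\approx0$ and $u|_S\approx e^{i\lambda\varphi}|_S$. These constructions, and the estimates below, are locally uniform in smooth parameters, since transversality to $\partial M$ persists when $\gamma$ is perturbed.

\subsection{Action of $A$ on a beam}

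Let $w$ be smooth, supported in the thinner tube, and zero on $\{s=0\}$. With $H$ the Heaviside function,
\[
P(H(s)w)=H(s)Pw+\delta(s)\,g(ds,ds)\,\partial_sw=H(s)Pw,
\]
because $\{s=0\}$ is null. Hence $P(1_Mw)-1_MPw$ is supported in $\partial^+M$, whose causal future misses $M$. Applying $\Ett^+$, and arguing in the same way at $s=L$, we obtain on $M$
\begin{equation}\label{eq:goursat}
\Ett^+(1_MPw)=w\quad\text{if }w|_{s=0}=0,\qquad
\Ett^-(1_MPw)=w\quad\text{if }w|_{s=L}=0 .
\end{equation}

Now let $u=e^{i\lambda\varphi}a\in\Bc_r$ satisfy $Pu\approx0$. Then $P(su)\approx2i\lambda(u+v)$, where
\[
v=e^{i\lambda\varphi}\Big((\nabla s\cdot\nabla\varphi-1)a+\frac{2\nabla s\cdot\nabla a+a\,\Box s}{2i\lambda}\Big).
\]
Since $\nabla s\cdot\nabla\varphi=1$ on $\gamma$, we have $v\in\Bc_{r+1}$. Let $w_0,w_L\in\Bc_{r+1}$ be given by Lemma~\ref{lem:transport} for this $v$ and $s_*=0,L$. The functions $su-2w_0$ and $(s-L)u-2w_L$ vanish at $s=0$ and $s=L$ respectively, and $P$ maps each of them to $2i\lambda u$ up to a negligible error. By~\eqref{eq:goursat} and the boundedness of $\Ett^\pm$,
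\[
2i\lambda\Ett^+u=su-2w_0+\Oinf,\qquad 2i\lambda\Ett^-u=(s-L)u-2w_L+\Oinf
\]
in $L^2(M)$. Subtracting gives
\[
(2\lambda A+L)u=u'+\Oinf,\qquad u'=2(w_0-w_L)\in\Bc_{r+1},\qquad Pu'\approx0 .
\]
The step can thus be repeated, and the errors stay $\Oinf$ because $A$ is bounded. Starting from $u\in\Bc_0$, we find $\|(2\lambda A+L)^ru\|=O(\lambda^{-r/2})$ for all $r$. The spectral theorem gives $\|\Pi u\|\le L^{-r}\|(2\lambda A+L)^ru\|$, and we have shown:

\begin{Prop}\label{prop:beam}
If $u\in\Bc_0$ and $Pu\approx0$, then $\|\Pi u\|_{L^2(M)}=\Oinf$.
\end{Prop}

\subsection{Hadamard property for $W_{SJ}$}

{\em Proof of Theorem~\ref{thm:cone}.} Fix $(x_0,k_0)\in\Nc^+$ with $x_0\in M$. Let $S\subset M$ be a small piece of a smooth spacelike Cauchy surface through $x_0$, with coordinates $\ux$. Let $f$ be a test family with frequency set close to $(x_0,k_0)$, and put $u=\Ett f$. By (F2), $\FS(u|_S)$ is close to $(x_0,k_0|_{TS})$. The resolution of the identity by coherent states~\cite[Ch.~13]{Zworski} gives
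\[
u|_S\approx\int_Qc_\lambda(\rho)\,e_\rho\,d\rho,\qquad
e_{(\ux',\eta)}(\ux)=\exp\big(i\lambda\eta\cdot(\ux-\ux')-\tfrac12\lambda|\ux-\ux'|^2\big),
\]
where $Q$ is a small compact neighbourhood of that point and $c_\lambda$ is polynomially bounded. Each $\rho=(\ux',\eta)$ with $\eta\ne0$ has a unique lift to $\Nc^+$. Along the corresponding null geodesic there is a beam $u_\rho$ with $Pu_\rho\approx0$ and $u_\rho|_S\approx e_\rho$. Near $\Mbar$ set
\[
w=u-\int_Qc_\lambda(\rho)\,u_\rho\,d\rho .
\]
Then $Pw\approx0$ and $w|_S\approx0$, and $\FS(w)$ lies on bicharacteristics in $\Nc^+$ that cross $S$ near $x_0$.

We claim that the normal derivative $\partial_\nu w|_S$ is negligible too. For any $\rho$ with $\eta\ne0$, the current $Y=w\nabla u_\rho-u_\rho\nabla w$ has negligible divergence. Up to sign and $\Oinf$, its flux through $S$ therefore equals $\int Y\cdot\nabla\theta\,\dvol$, where $\theta$ is a smooth step function across $S$. This integral is $\Oinf$ by (F1), as two covectors in $\Nc^+$ never sum to zero. Hence $\int_Se_\rho\,\partial_\nu w=\Oinf$, locally uniformly in $\rho$. Since $\FS(\partial_\nu w|_S)$ misses the zero section, the claim follows.

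By the energy estimate $w$ is negligible near $S$, and by (F2) it is negligible near $\Mbar$. Proposition~\ref{prop:beam} now gives $A^+f=i\Pi(u|_M)=\Oinf$, and Lemma~\ref{lem:crit} applies. \eop

\section{S-J States on General Regions}\label{sect:general}

\begin{Thm}\label{thm:main}
Let $M$ be a region of $N$. Assume that
\begin{itemize}
\item[\rm(H)] $M^\perp\neq\emptyset$, or $d\ge2$ and the Cauchy surfaces of $N$ have noncompact universal cover.
\end{itemize}
Then the S-J state of $M$ is Hadamard if and only if $M$ is a regular double cone.
\end{Thm}
One implication is Theorem~\ref{thm:cone}. This section proves the other.

\subsection{Reflection at the boundary}

Normalise the future-directed causal covectors at $z$ to take the value $1$ on some future timelike vector. They then form a closed $d$-dimensional ball $\BB_z$, with timelike interior and null boundary sphere $\Sph_z$. For $k\in\Sph_z$, let $\gamma_k$ be the null geodesic through $z$ with cotangent $k$.

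Let $z\in\partial^+M$. We call $\xi\in\BB_z$ an \emph{outer normal} if $\xi=dT(z)$ for a smooth function $T$ whose restriction to $\Mbar$ has a local maximum at $z$. We call it an \emph{inner normal} if instead the restriction of $T$ to $N\setminus M$ has a local minimum at $z$. Thus a level set of $T$ touches $\partial M$ from outside or from inside. The normals of either kind form a convex set. Moreover:
\begin{itemize}
\item[(G4)] If a null segment in $\partial^+M$ starts at $z$, its cotangent is an inner normal at $z$. If it ends at $z$, its cotangent is an outer normal.
\end{itemize}
To see this, take $y\ne z$ on the segment and close to $z$. The light cone of $y$ is smooth at $z$. In the first case $I^-(y)\subset I^-(M)$, and in the second $I^+(y)\cap M=\emptyset$.

The field enters the argument only through the next result, which is proved in the Appendix.

\begin{Prop}\label{prop:reflect}
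Let $M$ be any region whose S-J state is Hadamard. Let $z\in\partial^+M$ and $k_1,k_2\in\Sph_z$, and suppose that the chord $[k_1,k_2]$ contains a timelike inner or outer normal. If $\gamma_{k_1}$ and $\gamma_{k_2}$ both meet $M$, then they have a common point on $\partial M$ other than $z$.
\end{Prop}

\subsection{Light rays that do not refocus}

The next two lemmas adapt the arguments by which Low~\cite{Low} and Chernov and Rudyak~\cite{CR} restrict the topology of refocusing spacetimes. Put $\Kc=J^+(\Mbar)\cap J^-(\Mbar)$, a compact causally convex set. Recall that a covering of $N$ is globally hyperbolic, and that Cauchy surfaces lift to Cauchy surfaces.

\begin{Lem}\label{lem:trap}
Let $\hat N\to N$ be a connected covering, and let $\hat z$ lie over $z\in\Mbar$. If $\partial I^-(\hat z)$ or $\partial I^+(\hat z)$ lies entirely over $\Kc$, then $\hat N$ has compact Cauchy surfaces and $M^\perp=\emptyset$.
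\end{Lem}
{\em Proof.} The null geodesics from $z$ leave $\Kc$ within bounded affine parameter, so the boundary in question is a compact achronal topological hypersurface. Project it to a Cauchy surface of $\hat N$ along a timelike vector field. The image is compact, and it is open by invariance of domain, so it is the whole Cauchy surface. In particular, every point of $N$ is causally related to a point of $\Kc$. As $J^\pm(\Kc)=J^\pm(\Mbar)$, we get $M^\perp=\emptyset$. \eop

\begin{Lem}\label{lem:D}
Assume {\rm(H)} and let $z\in\Mbar$. There is a nonempty open set $D_-\subset\Sph_z$ such that each point of $\Kc\setminus\{z\}$ lies on the past half of $\gamma_k$ for at most countably many $k\in D_-$. There is a similar set $D_+$ for the future halves.
\end{Lem}
{\em Proof.} Lift $z$ to $\tilde z$ in the universal cover. By (H) and Lemma~\ref{lem:trap}, some $y\in\partial I^-(\tilde z)$ does not lie over $\Kc$. Move $y$ slightly towards $\tilde z$ along its null geodesic, so that (G3) applies. We obtain an open set $D_-$ of directions whose lifted geodesics are still on $\partial I^-(\tilde z)$ after they have left the preimage of $\Kc$, to which they never return. By (G2), no two of them meet over $\Kc$ to the past of $\tilde z$. Finally, each point of $N$ has only countably many lifts. \eop

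\subsection{Absence of timelike inner normals}

For the rest of this section we assume (H) and that $\omega_{SJ}$ is Hadamard.

\begin{Lem}\label{lem:inner}
No point of $\partial^+M$ has a timelike inner normal.
\end{Lem}
{\em Proof.} Suppose that $z\in\partial^+M$ has a timelike inner normal $\xi$. Then every $\gamma_k$ lies in $M$ just before $z$. Let $Z_-$ and $Z_+$ be the sets of pairs $(k,k')$ of distinct directions for which $\gamma_k$ and $\gamma_{k'}$ meet on $\partial M$ before, respectively after, $z$. These meetings take place on $\partial^-M$ and $\partial^+M$ respectively. They stay away from $z$ by strong causality, so $Z_\pm$ are closed among pairs of distinct directions. By Proposition~\ref{prop:reflect},
\begin{equation}\label{eq:Z}
(k,k')\in Z_-\cup Z_+\quad\text{whenever $[k,k']$ contains a timelike inner normal.}
\end{equation}
If $d=1$, the two null geodesics through $z$ thus meet again in $\Kc$. By (G2) and Lemma~\ref{lem:trap}, $M^\perp=\emptyset$, contrary to (H). From now on $d\ge2$.

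\smallskip
\emph{Step 1. If $I\subset D_\pm$ and $I'\subset\Sph_z$ are disjoint arcs, then $Z_\pm$ is nowhere dense in $I\times I'$.}

Otherwise we may shrink the arcs so that $I\times I'\subset Z_\pm$. Take distinct $k_1',k_2'\in I'$ and let $e_i$ be the compact interval $\gamma_{k_i'}\cap\partial^\pm M$. For each $k\in I$, the geodesic $\gamma_k$ meets $e_i$ at a point $x_i\ne z$. By Lemma~\ref{lem:D} we can choose $k$ so that each $x_i$ is interior to $e_i$. Now $x_1\ne x_2$, since by (G2) the segments $e_1$ and $e_2$ cannot cross. So the piece of $\gamma_k$ between $x_1$ and $x_2$ is a null segment in $\partial^\pm M$. It forms a corner with one half of $e_1$, contradicting (G2).

\smallskip
\emph{Step 2. The covector $\xi$ is the only inner normal at $z$.}

Otherwise there is a nondegenerate line segment $\ell$ of timelike inner normals. Let $D$ be $D_-$ with the points on the line through $\ell$ removed, and let $k\in D$. The plane through $k$ and $\ell$ cuts $\Sph_z$ in a circle. This circle contains disjoint arcs $I$ and $I'$, with $k\in I\subset D_-$, such that every chord from $I$ to $I'$ meets $\ell$. By~\eqref{eq:Z}, Step~1 and closedness, $I\times I'\subset Z_+$. Hence $\gamma_k$ contains a null segment in $\partial^+M$ starting at $z$, and $k$ is an inner normal by (G4).

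So the convex hull of $D$ consists of inner normals. As $D$ is open in $\Sph_z$ and $d\ge2$, this hull is a neighbourhood of $D$ in $\BB_z$. Every chord with an end in $D$ therefore contains a timelike inner normal. Choose disjoint arcs $I\subset D$ and $I'\subset D_+$. By~\eqref{eq:Z}, $I\times I'$ is covered by $Z_-$ and $Z_+$. By Step~1 both are nowhere dense in it, which is impossible.

\smallskip
\emph{Step 3. Conclusion.}

Step~2 applies at every point that has a timelike inner normal. With (G4) and convexity, it shows that two null segments in $\partial^+M$ with different directions never start at the same point. By time reversal, two such segments in $\partial^-M$ never end at the same point. It also shows that no null segment in $\partial^+M$ starts at $z$, so that $Z_+$ is empty.

For $k\in\Sph_z$ let $k^*$ be the other end of the chord from $k$ through $\xi$. By~\eqref{eq:Z}, $\gamma_k$ and $\gamma_{k^*}$ meet on $\partial^-M$, and by the last paragraph they do so at just one point $x(k)$. This point and its two affine parameters are functions of $k$ with compact graph, and hence are continuous. Consider the loop that runs from $z$ to $x(k)$ along $\gamma_k$ and returns along $\gamma_{k^*}$. Since $\Sph_z$ is connected, its class $\alpha\in\pi_1(N,z)$ is independent of $k$. Exchanging $k$ and $k^*$ gives $\alpha=\alpha^{-1}$.

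Let $(\hat N,\hat z)$ be the covering associated with the subgroup $\{1,\alpha\}$. All these loops lift to closed loops, so each past null geodesic from $\hat z$ meets another one over $\Kc$. By (G2), $\partial I^-(\hat z)$ lies over $\Kc$. By Lemma~\ref{lem:trap}, $M^\perp=\emptyset$ and $\hat N$ has compact Cauchy surfaces. So does the universal cover, which has at most two sheets over $\hat N$. This contradicts (H). \eop

\subsection{Structure of the boundary}

For $z\in\partial^+M$ put
\[
G(z)=\{k\in\Sph_z:\gamma_k\cap M=\emptyset\}.
\]
Since $M$ is open, the condition $k\in G(z)$ is closed in $(z,k)$.

We shall twice use a remark on the Lorentzian distance ${\rm dist}$, which is continuous and is realised by geodesics. Suppose that ${\rm dist}(\cdot,y)$, restricted to some set, has a positive local maximum at $z$. Take $y'$ close to $z$ on a maximising geodesic from $z$ to $y$. By the reverse triangle inequality ${\rm dist}(\cdot,y')$ also has a local maximum there, and it is smooth near $z$ with timelike gradient. The same applies to ${\rm dist}(y,\cdot)$.

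\begin{Lem}\label{lem:gen}
The set $G(x)$ is nonempty for each $x\in\partial^+M$. A null geodesic that meets $M$ meets each of $\partial^+M$ and $\partial^-M$ in exactly one point.
\end{Lem}
{\em Proof.} We first show that some null segment in $\partial^+M$ ends at $x$. If not, then $J^-(x)\setminus\{x\}\subset I^-(M)$. The intersection of $J^-(x)$ with a Cauchy surface slightly before $x$ is then a compact subset of $I^-(M)$, and this persists when $x$ is replaced by a nearby $y\in I^+(x)$. Consequently $J^-(y)\setminus I^-(M)$ is compact and lies in a small neighbourhood of $x$, inside $I^+(M)$. On this set ${\rm dist}(\cdot,y)$ attains a positive maximum. By the remark above, the maximum point lies in $\partial^+M$ and has a timelike inner normal, contradicting Lemma~\ref{lem:inner}.

Now take any null segment in $\partial^+M$ and follow its geodesic to the past. It stays in $\partial^+M$ as long as it stays in $I^+(M)$. Indeed, $\partial^+M$ is closed in $I^+(M)$, and at each point reached there ends a further null segment in $\partial^+M$, which continues the geodesic by (G2). Hence this geodesic misses $M$. Both assertions follow, using (G1) and time reversal. \eop

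Near a point of $\partial^+M$ choose coordinates $(t,\ux)$ with $\partial_t$ future timelike, so that $M=\{t<F(\ux)\}$ for a Lipschitz function $F$. Identify $\eta\in\RR^d$ with the covector $dt-\eta\cdot d\ux$. The first assertion of the next lemma is the familiar semiconcavity of horizons~\cite{CDGH}.

\begin{Lem}\label{lem:conv}
Locally, $F-C|\ux|^2$ is concave for some constant $C$. At $z=(F(\ux),\ux)$, the superdifferential $\partial F(\ux)$ equals both the set of outer normals and $\conv G(z)$. If it contains a timelike covector, then it has nonempty interior in $\RR^d$.
\end{Lem}
{\em Proof.} For $k\in G(z)$, let $y\in I^+(M)$ be the point of $\gamma_k$ at a fixed small affine distance before $z$. Then $I^+(y)\cap M=\emptyset$. So the light cone of $y$ is, near $z$, the graph of a smooth function that touches $F$ from above and has gradient $k$. Its Hessian is bounded locally uniformly in $(z,k)$. As $G(z)$ is never empty, $F-C|\ux|^2$ is concave for large $C$, and $G(z)\subset\partial F(\ux)$.

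Where $F$ is differentiable, it follows that $G(z)=\{\nabla F(\ux)\}$. In general $\partial F(\ux)$ is the convex hull of the limits of gradients at nearby points~\cite[Thm~25.6]{Rock}, and these limits lie in $G(z)$ by closedness. Thus $\partial F(\ux)=\conv G(z)$. By concavity each supergradient is realised by a paraboloid touching $F$ from above, so the supergradients are exactly the outer normals.

If $\conv G(z)$ contains a timelike covector, then $G(z)$ contains two distinct points $k_1,k_2$. For $d=1$ this finishes the proof. Let $d\ge2$, and suppose that $G(z)$ lies in a hyperplane of $\RR^d$. Take a point of $D_-$ outside that hyperplane. The circle through this point, $k_1$ and $k_2$ meets $G(z)$ only in $k_1$ and $k_2$, which divide it into two open arcs. One of these contains an arc $I\subset D_-$; fix $k'$ in the other. For $k\in I$, the chord $[k,k']$ crosses $[k_1,k_2]$ at a timelike outer normal. By Proposition~\ref{prop:reflect} and Lemma~\ref{lem:gen}, every such $\gamma_k$ passes through the single point $\gamma_{k'}\cap\partial^-M$. This contradicts Lemma~\ref{lem:D}. \eop

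\subsection{Failure of Hadamard property outside regular double cones}

{\em Proof of Theorem~\ref{thm:main}.} Fix $y\in M$ and let $q$ maximise ${\rm dist}(y,\cdot)$ on $\Mbar$. Then $q\in\partial^+M$, and $q$ has a timelike outer normal. We show that $G(q)=\Sph_q$, by an argument modelled on the propagation of singularities of semiconcave functions~\cite{AC}.

Use the coordinates above, with $q=(F(0),0)$, and let $\eta_0\in\partial F(0)$ be timelike. For $\eta$ near $\eta_0$, let $\ux(\eta)$ maximise the strictly concave function
\[
F(\ux)-(C+1)|\ux|^2-\eta\cdot\ux
\]
on a small closed ball about $0$. Then $\ux(\eta)$ is continuous, $\ux(\eta_0)=0$, and
\[
\eta+2(C+1)\ux(\eta)\in\partial F(\ux(\eta)).
\]
This covector is timelike for $\eta$ near $\eta_0$, so $\partial F(\ux(\eta))$ has nonempty interior by Lemma~\ref{lem:conv}. There are only countably many points with that property, because the superdifferentials of the concave function $F-C|\ux|^2$ at distinct points have disjoint interiors. Hence $\ux(\eta)$ is constant near $\eta_0$, which means that $\eta_0$ is an interior point of $\partial F(0)$.

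The timelike part of $\partial F(0)$ is therefore nonempty, open and closed in the interior of $\BB_q$. So $\conv G(q)=\BB_q$, and $G(q)=\Sph_q$.

Thus no null geodesic through $q$ meets $M$, and $M$ is disjoint from $\partial I^-(q)$. As $M$ is connected and meets $I^-(q)$, it is contained in $I^-(q)$. Since $q\in\Mbar$, we get $I^-(M)=I^-(q)$. By time reversal, $I^+(M)=I^+(p)$ for a point $p$ whose null geodesics all miss $M$. Hence $M=I^+(p)\cap I^-(q)$ is a regular double cone. \eop

\section{S-J States on Slab Spacetimes}\label{sect:slab}

\subsection{Slabs with time-dependent metric}

Let $N=\RR\times\Sigma$ with $\Sigma$ compact, where each $\{t\}\times\Sigma$ is a spacelike Cauchy surface and $t$ increases to the future. The metric and $V$ are otherwise arbitrary.

\begin{Thm}\label{thm:discrete}
Each bounded interval contains only finitely many $\tau>0$ for which the S-J state of $(-\tau,\tau)\times\Sigma$ is Hadamard. If $d\ge2$ and $\pi_1(\Sigma)$ is infinite, there is no such $\tau$.
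\end{Thm}
{\em Proof.} Every null geodesic meets the slab, so the slab is not a regular double cone. The second assertion thus follows from Theorem~\ref{thm:main}.

For the first, parametrise null geodesics by $t$ and fix one of them, $\gamma$. Let $\sigma_\tau$ be its reflection at time $\tau$: the null geodesic through $\gamma(\tau)$ such that the chord between the two cotangents contains the direction of $dt$. It depends smoothly on $\tau$, and $\sigma_\tau(\tau)=\gamma(\tau)$. At each Hadamard value of $\tau$, Proposition~\ref{prop:reflect} also gives $\sigma_\tau(-\tau)=\gamma(-\tau)$. This is impossible for small $\tau$, since distinct geodesics do not meet twice in a convex neighbourhood.

Suppose that Hadamard values accumulate at $\tau_0>0$. Put $\sigma=\sigma_{\tau_0}$ and $Y=\partial_\tau\sigma_\tau|_{\tau_0}$. Differentiating the two identities along the accumulating sequence gives
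\[
Y(\tau_0)=\dot\gamma(\tau_0)-\dot\sigma(\tau_0),\qquad Y(-\tau_0)=\dot\sigma(-\tau_0)-\dot\gamma(-\tau_0).
\]
Let $k$ be a parallel future-directed cotangent of $\sigma$. Because $Y$ is a variation through null geodesics, $k(Y)$ is constant along $\sigma$. But $k(Y)=k(\dot\gamma)>0$ at time $\tau_0$, whereas $k(Y)=-k(\dot\gamma)\le0$ at time $-\tau_0$. \eop

\subsection{Ultrastatic slabs in four dimensions}

Now let $g=dt^2-h$, where $(\Sigma,h)$ is a closed connected Riemannian $3$-manifold. Let $V$ be independent of $t$, with $K=-\triangle+V$ strictly positive. This includes the case $V=m^2>0$ of~\cite{FV12}.

\begin{Thm}\label{thm:ultra}
The S-J state of $(-\tau,\tau)\times\Sigma$ is Hadamard if and only if there is $R>0$ such that $(\Sigma,h)$ has constant sectional curvature $R^{-2}$, $V\equiv R^{-2}$, and $2\tau/(\pi R)\in\NN$. In that case it is the restriction of the ground state.
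\end{Thm}
{\em Proof.} Let $\psi_j$ be an orthonormal basis with $K\psi_j=\omega_j^2\psi_j$, and let $W_H$ be the two-point function of the ground state, which is Hadamard. The computation in~\cite[Sec.~4]{FV12} can be written
\[
W_{SJ}-W_H=\sum_j\frac{(r_j^{-1}-1)\cos\omega_jt\cos\omega_jt'+(r_j-1)\sin\omega_jt\sin\omega_jt'}{2\omega_j}\,\psi_j(\ux)\overline{\psi_j(\ux')},
\]
where $r_j>0$ and $r_j^2=(1+\sinc2\omega_j\tau)/(1-\sinc2\omega_j\tau)$. Under the stated conditions $\Sigma$ is a quotient of the sphere of radius $R$, so each $\omega_j$ has the form $(l+1)/R$ with $l\in\NN_0$. Then every $r_j$ equals $1$, and $W_{SJ}=W_H$.

Conversely, suppose that $\omega_{SJ}$ is Hadamard. Then $W_{SJ}-W_H$ is smooth. Its restriction to $t=t'=0$ is the kernel of a smoothing operator, so
\begin{equation}\label{eq:rapid}
\sin2\omega_j\tau=O(\omega_j^{-\infty}).
\end{equation}
Rescale lengths so that $2\tau=\pi$. Then $\omega_j=l_j+O(\omega_j^{-\infty})$ for positive integers $l_j$. Let $\mu_l$ be the number of $j$ with $l_j=l$.

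We first determine the form of $\mu_l$, by an integrality argument like that of Colin de Verdi\`ere~\cite{CdV}. The operator $e^{2\pi i\sqrt K}-1$ is smoothing, so the geodesic flow at time $2\pi$ is the identity. The flow is thus a circle action without fixed points on the compact unit cotangent bundle. Consequently all its periods lie in $(2\pi/\nu)\ZZ$ for some $\nu\in\NN$, and its fixed point set at each period is clean. In this situation the trace formula of Duistermaat and Guillemin~\cite[Prop.~2.1 and Thm~4.5]{DG} says the following. The distribution $\Tr e^{-it\sqrt K}$ is smooth away from the periods. Near a period $t_0$, including $t_0=0$, it equals $\int_0^\infty e^{-is(t-t_0)}\beta(s)\,ds$ modulo a smooth function, where $\beta$ is a symbol of order at most $d-1=2$. This trace differs from $\sum_l\mu_le^{-ilt}$ by a smooth function. Taking Fourier coefficients, we get
\[
\mu_l=\sum_{b=0}^{\nu-1}e^{2\pi ibl/\nu}\beta_b(l)+O(l^{-\infty})
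\]
with symbols $\beta_b$ of order at most $2$. The third differences of $\mu_l$ with step $\nu$ are therefore $O(l^{-1})$. They are integers, so they vanish for large $l$. On each residue class modulo $\nu$, then, $\mu_l$ is eventually a polynomial of degree at most two.

By the Euler--Maclaurin formula, the expansion of $\sum_l\mu_le^{-sl^2}$ as $s\downarrow0$ contains only $s^{-3/2}$, $s^{-1}$, $s^{-1/2}$ and nonnegative integer powers of $s$. This sum differs from $\Tr e^{-sK}$ by $O(s)$. So the coefficient of $s^{1/2}$ in the heat trace vanishes. By~\cite{Gilkey}, this coefficient is $(4\pi)^{-3/2}$ times
\[
\int_\Sigma\Big(\frac12\Big(V-\frac{\rm Scal}{6}\Big)^2+\frac{|{\rm Riem}|^2-|{\rm Ric}|^2}{180}\Big)\dvol_h .
\]
As in Berger's spectral characterisation of constant curvature~\cite{Berger}, we use the three-dimensional identity $|{\rm Riem}|^2=4|{\rm Ric}|^2-{\rm Scal}^2$. It gives
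\[
|{\rm Riem}|^2-|{\rm Ric}|^2=3\,\big|{\rm Ric}-\tfrac13{\rm Scal}\,h\big|^2 .
\]
Both terms of the integrand are thus nonnegative, and both must vanish. Hence $h$ is Einstein, so it has constant sectional curvature $\kappa$, and $V={\rm Scal}/6=\kappa$. Positivity of $K$ gives $\kappa=R^{-2}$ for some $R>0$.

It remains to determine $\theta=2\tau/(\pi R)$. Write $\Sigma=S^3/\Gamma$, and take a nonzero $\Gamma$-invariant homogeneous harmonic polynomial on $\RR^4$ of some degree $l_0>0$. None of its powers is divisible by the irreducible polynomial $|x|^2$, so their harmonic projections are nonzero. Hence $(bl_0+1)/R$ occurs among the $\omega_j$ for every $b\in\NN$. By~\eqref{eq:rapid}, $(bl_0+1)\theta\to0$ in $\RR/\ZZ$. Taking differences gives $l_0\theta\in\ZZ$, and then $\theta\in\ZZ$. \eop

\paragraph{Spherical spatial sections} It is stated in~\cite[Sec.~4.2]{FV12} and~\cite[Thm~3]{Art} that no slab over the round $3$-sphere has a Hadamard S-J state. The argument in~\cite{FV12} uses an asymptotic formula whose coefficient contains the factor $(mR)^2-1$, and the case $mR=1$ has to be excepted.

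\paragraph{Sharpness of (H)} By Perelman's work~\cite{MT}, the $3$-manifolds with compact universal cover are exactly the spherical space forms. Theorem~\ref{thm:ultra} provides a Hadamard slab over each of them. So a $3$-manifold is the Cauchy surface of a spacetime containing a Hadamard S-J region other than a regular double cone if and only if it is diffeomorphic to a spherical space form.

\section{Conclusion}

Under hypothesis (H), the Hadamard property of the S-J state depends only on the causal shape of the region, and it holds exactly on regular double cones. On those regions the unmodified prescription gives a pure Hadamard state, with no cutoff function to choose. This is consistent with~\cite{FV13}, since our estimates are not uniform up to the boundary and give no extension across it. Nor does it remove the dependence of the state on the region, which is criticised in~\cite{FV12}.

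One case is not fully classified. If $M^\perp=\emptyset$, and either $d=1$ or the Cauchy surface has compact universal cover, then reflections from the two ends of the region can cancel, and whether they do depends on $V$. Proposition~\ref{prop:reflect} and the local finiteness in Theorem~\ref{thm:discrete} remain valid there, but we have a complete list only for four-dimensional ultrastatic slabs. In other dimensions, condition~\eqref{eq:rapid} leads to a rigidity problem close to that for the maximally degenerate Laplacians of Zelditch~\cite{Zelditch}, which we have not solved.

\appendix
\section{Proof of Proposition~\ref{prop:reflect}}

Write $\gamma_j=\gamma_{k_j}$, and suppose that $\gamma_1\cap\gamma_2\cap\partial M=\{z\}$. Rescale the $k_j$ so that $\xi=k_1+k_2$ is the given normal. Put $X=M$ if $\xi$ is an outer normal, and $X=N\setminus M$ if it is an inner normal. After adding a quadratic term to the function that defines the normal, its level set through $z$ is a spacelike hypersurface $S$ such that, near $z$, the set $\overline X\setminus\{z\}$ lies strictly on one side of $S$. Near $z$ we have $I^-(z)\subset M$ and $I^+(z)\subset N\setminus M$, so $X$ contains a solid cone with vertex $z$.

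\paragraph{Two wave trains} The restrictions of $k_1$ and $k_2$ to $T_zS$ are opposite. So near $z$ there are real solutions $\varphi_j$ of $g(d\varphi_j,d\varphi_j)=0$ with $d\varphi_j(z)=k_j$ and $\varphi_1=-\varphi_2$ on $S$. The function $T=\varphi_1+\varphi_2$ vanishes on $S$, and $dT(z)=\xi$. We work in a small causally convex neighbourhood $U$ of $z$, with Cauchy surface $S\cap U=\{T=0\}$, in whose closure $\gamma_1$ and $\gamma_2$ meet only at $z$.

The WKB construction gives families $w_j=e^{i\lambda\varphi_j}a_j$ on $U$ with $Pw_j\approx0$ and
\[
a_j\sim\sum_{r\ge0}(i\lambda)^{-r}a_{j,r},\qquad a_{j,r}\text{ real},\qquad a_{j,0}\ge0,\qquad a_{j,0}(z)>0 .
\]
We take $a_j$ supported on the integral curves of $\nabla\varphi_j$ through a small compact neighbourhood $O$ of $z$ in $S$. For small $O$, the product $b=a_1a_2$ has compact support in $U$.

Let $\theta$ be a smooth step function, rising from $0$ to $1$ so close to $S$ that $[P,\theta]w_j$ has compact support in $U$. Then $u_j=-\Ett[P,\theta]w_j$ is an exact solution on $N$, and $u_j\approx w_j$ on $U$. By (F2), $\FS(u_j)$ lies in $\Nc^+$, over a bundle of null geodesics that shrinks to $\gamma_j$ on compact sets as $O$ shrinks to $z$.

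\paragraph{Use of the Hadamard condition} Choose a step function $\theta_j$ of a smooth Cauchy time function that rises while $\gamma_j$ is in a compact subset of $M$. Then $u_j=-\Ett[P,\theta_j]u_j$. For small $O$, the source $[P,\theta_j]u_j$ is negligible outside a compact subset of $M$. Hence $u_j=Af_j+\Oinf$ in $L^2(M)$, for a test family $f_j$ with $\FS(f_j)\subset\Nc^+$. By Lemma~\ref{lem:crit}, $u_j=-A^-f_j+\Oinf$. Since conjugation interchanges $A^\pm$,
\[
\int_Mu_1u_2\,\dvol=\langle A^+\bar f_1,A^-f_2\rangle+\Oinf=\Oinf .
\]
Because $\gamma_1$ and $\gamma_2$ meet on $\partial M$ only at $z$, the family $u_1u_2-e^{i\lambda T}b$ is negligible near $\partial M$ when $O$ is small. Its frequency set misses the zero section, so its integral over $M$ is $\Oinf$ by (F1). The integral of $e^{i\lambda T}b$ over all of $N$ is also $\Oinf$. For either choice of $X$ we conclude that
\begin{equation}\label{eq:osc}
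\int_Xe^{i\lambda T}b\,\dvol=\Oinf .
\end{equation}

\paragraph{The contradiction} Write $b\sim\sum_r(i\lambda)^{-r}b_r$, where the $b_r$ are real, $b_0\ge0$ and $b_0(z)>0$. Let $\rho_r(t)\,dt$ be the push-forward of $1_Xb_r\,\dvol$ under $T$. The $\rho_r$ are real, bounded and compactly supported, and they all vanish on the same side of $t=0$. Put $v(\varepsilon)=\int_{|t|<\varepsilon}\rho_0\,dt$.

As $\varepsilon\to0$, the set $X\cap\supp b\cap\{|T|<\varepsilon\}$ shrinks to $z$. Hence $|\rho_r|\le C_r\rho_0$ near $t=0$. Since $X$ contains a solid cone at $z$, there is $c>0$ such that
\begin{equation}\label{eq:vol}
v(\varepsilon)\ge c\,\varepsilon^n\qquad\text{for small }\varepsilon .
\end{equation}
By~\eqref{eq:osc},
\[
\sum_{r=0}^n(i\lambda)^{n-r}\int e^{i\lambda t}\rho_r(t)\,dt=O(|\lambda|^{-1})
\]
as $\lambda\to+\infty$, and by conjugation also as $\lambda\to-\infty$. So the distribution $\sum_{r=0}^n(-\partial_t)^{n-r}\rho_r$ belongs to $L^2(\RR)$. Integrate it $n$ times, starting from the side of $0$ on which all the $\rho_r$ vanish. For almost all small $t$ this gives
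\[
\rho_0(t)\le C\,v(|t|)+C|t|^{n-1/2}.
\]
A further integration yields $v(\varepsilon)\le C'\varepsilon\,v(\varepsilon)+C'\varepsilon^{n+1/2}$. Thus $v(\varepsilon)=O(\varepsilon^{n+1/2})$, which contradicts~\eqref{eq:vol}. \eop

\end{document}
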